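\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\irr#1{{\rm Irr}(#1)}
\def\cs#1{{\rm cs}(#1)}
\def\vcs#1{{\rm vcs}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}

\begin{document}

\title[One vanishing class size]{A short proof for groups with one vanishing class size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a finite group is \emph{vanishing} if it is a zero of some irreducible character. Bianchi, Camina, Lewis and Pacifici determined the finite groups whose vanishing conjugacy classes all have the same size $s$, when $s$ is a prime power or square-free. We give a short proof of their theorem. For prime powers it uses only textbook results, and not the classification of finite simple groups. The square-free case also needs the known list of simple groups lacking a character of defect zero, and ten centralizer orders from the Atlas. The same lemmas yield their theorem on supersolvable groups with one vanishing class size.
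\end{abstract}

\maketitle

\section{Introduction}

Write $\cs G$ for the set of class sizes of a finite group $G$. A theorem of N.~It\^o \cite{ito} says that if $\cs G=\{1,s\}$, then $G$ is the direct product of a $p$-group and an abelian group. The character table suggests a weaker hypothesis. Call $x\in G$ \emph{vanishing} if $\chi(x)=0$ for some $\chi\in\irr G$, and \emph{nonvanishing} otherwise (see \cite{INW}), and let $\vcs G$ be the set of class sizes of the vanishing elements. One can then ask which groups satisfy $\vcs G=\{s\}$.

For $s$ prime, the answer was found by M.~Bianchi, M.L.~Lewis and E.~Pacifici \cite{BLP}. Together with R.D.~Camina, they extended it as follows \cite[Theorem~A]{BCLP}.

\begin{ThmA}
Let $s>1$ be a prime power or a square-free integer, and let $\pi$ be its set of prime divisors. A finite group $G$ satisfies $\vcs G=\{s\}$ precisely when it has a normal Hall $\pi$-subgroup $N$, with an abelian complement $H$, such that one of the following holds.
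\begin{enumeratei}
\item $G=N\times H$, $s$ is a prime power, and $\cs N=\{1,s\}$.
\item $G/\zent G$ is a Frobenius group with kernel $N\zent G/\zent G$ of order $s$ and complement $H\zent G/\zent G$, and every element of $N$ is nonvanishing in $G$.
\end{enumeratei}
\end{ThmA}

The proof in \cite{BCLP} starts from a theorem of S.~Dolfi, E.~Pacifici and L.~Sanus \cite{DPS} and, for square-free $s$, from one of J.~Brough \cite{brough}. Both depend on the classification of finite simple groups. It goes on to use the Glauberman--Isaacs correspondence, It\^o's theorem, Theorems B and D of \cite{INW}, I.M.~Isaacs' theorem on groups with many equal classes \cite{equal}, and the classification of the groups whose nonidentity elements have prime order.

The purpose of this note is to prove Theorem~A without assuming any of these results. The main step is a count of fixed points. Suppose that $h\in H$, that $y\in N$ is a $q$-element commuting with $h$, and that $h$, $y$ and $hy$ are all vanishing. Then $h$ and $y$ have the same centralizer, so $y$ fixes exactly one conjugate of $h$. This gives $s\equiv1\pmod q$, although $q$ divides $s$. It follows quickly that $\cent Nh$ is central, which is the substance of (b). A second count produces $N$ and $H$, and a determinant disposes of the square-free case when $H$ is central.

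The count of fixed points also proves the other main result of \cite{BCLP}.

\begin{ThmB}
Let $G$ be a finite supersolvable group with $\vcs G=\{s\}$, and suppose that $s$ and $|G:\zent G|$ have the same set $\pi$ of prime divisors. Then $G$ is the direct product of an abelian $\pi'$-group and a group $G_0$ which, for some prime $p$, is of one of the following types.
\begin{enumeratei}
\item $G_0$ is a $p$-group with $\cs{G_0}=\{1,s\}$.
\item $G_0=MP$, where $M\neq1$ is an abelian normal $p$-complement and $P$ is a Sylow $p$-subgroup. Here $|\cs P|=2$, $\zent P=\cent PM$, and $P/\zent P$ is elementary abelian. The index $|M:\cent Mx|$ is independent of $x\in P\setminus\zent P$, we have $\cent MP=M\cap\zent{G_0}$, and every element of $M$ is nonvanishing in $G_0$.
\end{enumeratei}
\end{ThmB}

Later work has removed hypotheses in other directions. N.~Ahanjideh \cite{A} showed that every group with one vanishing class size is solvable. She and S.M.~Robati \cite{AR} showed that the nonvanishing elements of such a group lie in the Fitting subgroup, and a recent preprint of Q.~Yan and J.~Zhang \cite{YZ} treats that question for all solvable groups. None of this is needed here.

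Several of our ingredients are old. The comparison of the centralizers of $h$ and $hy$ goes back to It\^o, and it appears in \cite[Theorem~2.4]{BCLP}. Lemma~\ref{zeros} is a standard kind of criterion and includes \cite[Theorem~B]{INW}. Lemma~\ref{hall} is a special case of \cite[Theorem~A]{DPS}, which we obtain by adapting Jordan's count of the conjugates of a subgroup. Proposition~\ref{super} is Brough's theorem. Our proof of it shortens his but keeps its plan, including the treatment of simple groups through characters of defect zero, as in \cite{DPS}. The easy converse half of Theorem~A is argued much as in \cite{BCLP}.

All groups below are finite.

\section{Preliminary results and notation}

We write $\pi(n)$ for the set of prime divisors of $n$, and $\pi(G)=\pi(|G|)$. The $p$-part and $p'$-part of $n$ are $n_p$ and $n_{p'}$. For $x\in G$ and $M\le G$, we put $x^M=\{x^m: m\in M\}$. The following standard facts will be used without comment.

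\begin{itemize}
\item If $M\unlhd G$, then $|x^M|$ and the class size of $xM$ in $G/M$ both divide $|x^G|$. If $xM$ is vanishing in $G/M$, then $x$ is vanishing in $G$.
\item Every nonlinear $\chi\in\irr G$ has a zero \cite[Theorem~3.15]{text}, and $|\chi(xz)|=|\chi(x)|$ for $z\in\zent G$. The set $\vcs G$ is empty exactly when $G$ is abelian, never contains $1$, and is unaffected by abelian direct factors.
\item If $h$ acts on a group $N$ of order coprime to that of $h$, then $N=[N,h]\cent Nh$ and $[[N,h],h]=[N,h]$. Also, $\cent Nh$ maps onto the fixed points of $h$ in any $h$-invariant quotient of $N$.
\item A supersolvable group $G$ has a nilpotent derived subgroup, a normal $p$-complement for the least prime $p\in\pi(G)$, and a normal Sylow subgroup for the largest. Its Fitting subgroup satisfies $\cent G{\fit G}=\zent{\fit G}$.
\end{itemize}

Our first lemma supplies vanishing elements.

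\begin{lemma}\label{zeros}
Let $x$ be an element of a group $G$.
\begin{enumeratei}
\item If $\cent Vx=1$ for some chief factor $V$ of $G$, then $x$ is vanishing.
\item Let $F$ be a nilpotent normal subgroup not centralized by $x$. If $G=F\cent Gx$, or if $G$ is supersolvable, then $x$ is vanishing.
\end{enumeratei}
In particular, the noncentral elements of a nilpotent group are vanishing, and the nonvanishing elements of a supersolvable group $G$ lie in $\zent{\fit G}$.
\end{lemma}

\begin{proof}
Suppose that $1\ne W\unlhd G$ and $xW\subseteq x^G$. Take an irreducible representation $\rho$ of $G$ that is nontrivial on $W$, with character $\chi$. The $W$-fixed vectors form a proper submodule, so $\sum_{w\in W}\rho(w)=0$. Hence $|W|\chi(x)=\sum_{w\in W}\chi(xw)=0$. It therefore suffices to find such a $W$ in a quotient of $G$.

In (a), write $V=W/K$ and factor out $K$. Then $x^W$ is a subset of $xW$ of size $|W|$, so $x^W=xW$.

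In (b), let $W\ne1$ be the normal closure of $[x,F]$, choose a chief factor $W/K$, and factor out $K$. Now $W$ is a minimal normal subgroup of $G$ inside $F$, so $W\le\zent F$. Thus $f\mapsto[x,f]$ is a homomorphism from $F$ onto a nontrivial subgroup $U$ of $W$, and $x^F=xU$. If $G=F\cent Gx$, then $U\unlhd G$. If $G$ is supersolvable, then $|W|$ is prime. Either way $U=W$.

For the last assertions, take $F=\fit G$.
\end{proof}

Next comes the count of fixed points described in the Introduction.

\begin{lemma}\label{key}
Assume that $\vcs G=\{s\}$. Let $M\unlhd G$, let $x\in G$ have order coprime to $|M|$, and suppose that the coset $x\cent Mx$ consists of vanishing elements. Then every $y\in\cent Mx$ satisfies $\cent Gx\le\cent Gy$. If $y$ is a $q$-element for a prime $q$ dividing $|x^M|$, then $y$ is nonvanishing.
\end{lemma}

\begin{proof}
As $x$ and $y$ commute and have coprime orders, $\cent G{xy}=\cent Gx\cap\cent Gy$. This subgroup and $\cent Gx$ both have index $s$, so $\cent Gx\le\cent Gy$.

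Suppose that $y$ is a vanishing $q$-element. Then $\cent Gy$ also has index $s$, so it equals $\cent Gx$. If $x'\in x^M$ commutes with $y$, it therefore commutes with $x$, and the order of $x^{-1}x'$ divides that of $x$. But $x^{-1}x'\in M$, so $x'=x$. Thus $\langle y\rangle$ has exactly one fixed point on $x^M$, and $|x^M|\equiv1\pmod q$.
\end{proof}

The third lemma gives the decomposition $G=NH$.

\begin{lemma}\label{hall}
Assume that $\vcs G=\{s\}$ and that the nonvanishing elements of $G$ lie in a proper subgroup $L$. Then $G$ has a normal Hall $\pi(s)$-subgroup with an abelian complement.
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $q$-subgroup for a prime $q\nmid s$, and put $m=|G:L|>1$. Every element outside $L$ has class size $s$, so it centralizes one of the $|G:\norm GQ|$ conjugates of $Q$. In any subgroup of $G$, the proportion of elements outside $L$ is at most $1-1/m$. Hence
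\[
|G|\,(1-1/m)\le|G:\norm GQ|\,|\cent GQ|\,(1-1/m),
\]
which forces $\norm GQ=\cent GQ$. So $Q$ is abelian and, by Burnside's transfer theorem \cite[Theorem~7.4.3]{gor}, $G$ has a normal $q$-complement. The intersection of these complements over all $q\nmid s$ is a normal Hall $\pi(s)$-subgroup with abelian quotient. It is complemented by the Schur--Zassenhaus theorem.
\end{proof}

\section{When the vanishing class size is a prime power}

We begin with two statements that hold for every $s$, and so serve for both halves of Theorem~A.

\begin{theorem}\label{frob}
Let $G=NH$, where $N$ is a normal Hall $\pi(s)$-subgroup and $H$ is an abelian complement. If $\vcs G=\{s\}$, $G'$ is nilpotent and $H$ is not central, then {\rm(b)} of Theorem~A holds.
\end{theorem}

\begin{proof}
Put $Z=\zent G$, take $h\in H\setminus Z$, and set $W=[N,h]$. Since $H$ is abelian, $W$ is a nontrivial normal subgroup of $G$. It is nilpotent because $W\le G'$. Choose a chief factor $V=W/K$ of $G$. From $[W,h]=W$ we see that the endomorphism $v\mapsto[v,h]$ of the abelian group $V$ is onto, so $\cent Vh=1$. For $y\in\cent Nh$, the element $h$ is a power of $hy$. Hence $\cent V{hy}=1$, and $hy$ is vanishing by Lemma~\ref{zeros}(a). In particular $|h^N|=|h^G|=s$.

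Let $y\in\cent Nh$ have prime-power order. Every prime dividing $|N|$ divides $s=|h^N|$, so Lemma~\ref{key} shows that $y$ is nonvanishing and that $\cent Gh\le\cent Gy$. Then
\[
G=W\cent NhH=W\cent Gy.
\]
By Lemma~\ref{zeros}(b), $y$ centralizes $W$, and so $y\in Z$. Such elements generate $\cent Nh$, whence
\[
\cent Nh=N\cap Z\qquad\text{for all }h\in H\setminus Z.
\]
By coprimality, each of these $h$ acts without nontrivial fixed points on $NZ/Z\cong N/(N\cap Z)$. So $G/Z$ is a Frobenius group with complement $HZ/Z$ and kernel $NZ/Z$, and the kernel has order $|N:\cent Nh|=s$.

Finally, choose $h\in H\setminus Z$ to be an $r$-element for a prime $r$, and note that $r\nmid s$. A vanishing element of $G$ centralizes a Sylow $r$-subgroup, so it has a conjugate in $\cent Gh$. If it lay in $N$, it would be central, which is impossible.
\end{proof}

\begin{proposition}\label{converse}
Let $s>1$, and let $G=NH$ with $N\unlhd G$ and $H$ abelian. If {\rm(a)} or {\rm(b)} of Theorem~A holds, then $\vcs G=\{s\}$.
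\end{proposition}

\begin{proof}
In both cases $G$ is nonabelian, so it has vanishing elements. Let $g$ be one of them. In (a), $g$ is noncentral and so has class size $s$. In (b), put $Z=\zent G$. The elements of $N$ are nonvanishing, hence so are those of $NZ$. Thus $gZ$ is outside the Frobenius kernel, and after conjugating we may assume that $g\in HZ\setminus Z$. The Frobenius property gives $\cent Gg\le HZ$, and equality holds as $HZ$ is abelian. So $|g^G|=|G:HZ|=s$.
\end{proof}

To apply Lemma~\ref{hall}, we need a subgroup $L$.

\begin{lemma}\label{proper}
If $\vcs G=\{s\}$ with $s$ a prime power, then the nonvanishing elements of $G$ lie in a proper subgroup.
\end{lemma}

\begin{proof}
If $\chi\lambda=\chi$ for some $\chi\in\irr G$ and some linear $\lambda\ne1_G$, then $\chi$ vanishes outside $\ker\lambda$, and we are done. Otherwise every $\chi\in\irr G$ satisfies
\[
[\chi_{G'},\chi_{G'}]=[\chi\,(1_{G'})^G,\chi]=\sum_{\lambda\in\irr{G/G'}}[\chi\lambda,\chi]=1.
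\]
So every irreducible character of $G'$ extends to $G$.

As $G'\neq1$, it has a simple quotient $S$. Let $\theta\in\irr S$ be nonprincipal, and view it as a character of $G'$. The linear characters of $G$ are trivial on $G'$, so $\theta$ is nonlinear. Hence $S$ is nonabelian and $\theta(x)=0$ for some $x\in G'$. Now $x$ is vanishing in $G$, so its image in $S$ is a nonidentity element whose class size divides $s$. This contradicts Burnside's theorem that, in a nonabelian simple group, no nonidentity element has prime-power class size \cite[Theorem~3.9]{text}.
\end{proof}

\begin{proof}[Proof of Theorem~A when $s$ is a power of a prime $p$]
By Proposition~\ref{converse}, we may assume that $\vcs G=\{s\}$. Lemmas \ref{proper} and \ref{hall} give $G=NH$, with $N$ a normal Sylow $p$-subgroup and $H$ an abelian complement. In particular $G'\le N$ is nilpotent. If $H$ is not central, Theorem~\ref{frob} gives (b). If $H$ is central, then $G=N\times H$ and $\vcs N=\{s\}$, so $\cs N=\{1,s\}$ by Lemma~\ref{zeros}.
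\end{proof}

\section{When the vanishing class size is square-free}

The first task is to show that $G$ is supersolvable. This is the only place where the classification of finite simple groups enters.

For a prime $r$, a character $\theta\in\irr S$ has \emph{$r$-defect zero} if $r$ does not divide $|S|/\theta(1)$. It then vanishes on all elements of order divisible by $r$ \cite[Theorem~8.17]{text}.

\begin{theorem}[{\cite[Corollary~2]{GO}}]\label{GO}
A nonabelian simple group has a character of $r$-defect zero for every prime $r\ge5$. It also has one for $r=2$ and for $r=3$, unless possibly it is an alternating group $A_n$ with $n\ge7$ or one of
\[
M_{12},\ M_{22},\ M_{24},\ J_2,\ HS,\ Suz,\ Ru,\ Co_1,\ Co_3,\ B.
\]
\end{theorem}

\begin{lemma}\label{simple}
Every nonabelian simple group $S$ has an element $x$ with centralizer of odd order, and an irreducible character $\theta$ that vanishes on all images of $x$ under ${\rm Aut}(S)$.
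\end{lemma}

\begin{proof}
Suppose first that $S$ has characters of defect zero for all primes, and choose $\psi\in\irr S$ with $d=|S|/\psi(1)$ odd. The numbers $\omega(g)=|g^S|\psi(g)/\psi(1)$ are algebraic integers, and the relation $[\psi,\psi]=1$ reads
\[
d^2=\sum_g|\cent Sg|\,|\omega(g)|^2,
\]
where $g$ runs over class representatives. So some $x$ has a centralizer of odd order. As $|S|$ is even, $x\ne1$, and we take $\theta$ of defect zero for a prime dividing the order of $x$.

For the ten sporadic groups listed above, the largest prime $r\in\pi(S)$ is, in order, $11,11,23,7,11,13,29,23,23,47$. In each case an element $x$ of order $r$ generates its own centralizer \cite{atlas}. We take $\theta$ of $r$-defect zero.

Finally let $S=A_n$ with $n\ge7$, so that ${\rm Aut}(S)=S_n$. Let $x$ be a cycle whose length is the odd one of $n-1$ and $n$. Then $\cent Sx=\langle x\rangle$. Let $f_1$ and $f_2$ be the permutation characters on points and on $2$-subsets. Since $S$ is $4$-transitive, the $S_n$-invariant characters $f_1-1$ and $f_2-f_1$ are irreducible. The first vanishes at $x$ if $n$ is even, and the second does so if $n$ is odd.
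\end{proof}

\begin{proposition}[Brough]\label{super}
If all members of $\vcs G$ are square-free, then $G$ is supersolvable.
\end{proposition}

\begin{proof}
We may assume $G\neq1$. Let $V$ be a minimal normal subgroup. The hypothesis passes to quotients, so $G/V$ is supersolvable by induction. We must show that $|V|$ is prime.

Suppose that $V=S\times\dots\times S$ with $S$ nonabelian simple. Take $x$ and $\theta$ from Lemma~\ref{simple}, and put $v=(x,\dots,x)$. The character $\theta\times\dots\times\theta$ vanishes on $v^G$. By Clifford's theorem, any irreducible character of $G$ lying over it vanishes at $v$. But $4$ divides $|S|$, so it divides $|x^S|$, $|v^V|$ and $|v^G|$, a contradiction.

Thus $V$ is an abelian group of prime-power order, and we may assume that it is not central. The supersolvable group $G/\cent GV$ has a nontrivial cyclic normal subgroup, generated by the image of $z$, say. Then $\cent Vz$ is normal in $G$ and proper in $V$, so it is trivial. By Lemma~\ref{zeros}(a), $z$ is vanishing. Hence $|V|=|z^V|$ divides the square-free number $|z^G|$, and $|V|$ is prime.
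\end{proof}

The next lemma will be used again for Theorem~B.

\begin{lemma}\label{smallest}
Let $G$ be supersolvable with $\vcs G=\{s\}$, and suppose that $\pi(s)=\pi(G)$ contains at least two primes. Let $p$ be the least of them, $P$ a Sylow $p$-subgroup, and $M$ the normal $p$-complement. Then the following hold.
\begin{enumeratei}
\item For $x\in P\setminus\zent P$, the coset $xM$ consists of vanishing elements, $|x^P|=s_p$ and $|x^M|=s_{p'}$.
\item $\zent P=\cent PM=\oh pG$, and $P$ is nonabelian.
\end{enumeratei}
\end{lemma}

\begin{proof}
By Lemma~\ref{zeros}, $xM$ is vanishing in $G/M\cong P$. Since $G=M\rtimes P$, we have $\cent Gx=\cent Mx\cent Px$. So $s=|x^M|\,|x^P|$, and (a) follows.

As $s_{p'}>1$, part (a) gives $\oh pG\le\cent PM\le\zent P$. The elements of $\zent P$ have class size prime to $p$, so they are nonvanishing. By Lemma~\ref{zeros} they lie in $\fit G$, hence in $\oh pG$. This proves the equalities, which show that $\zent P\le\zent G$. Since $p$ divides $s$, the subgroup $P$ is not central in $G$, so $P\neq\zent P$.
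\end{proof}

\begin{proof}[Proof of Theorem~A when $s$ is square-free]
By the previous section, we may assume that $s$ is not prime and that $\vcs G=\{s\}$. By Proposition~\ref{super}, $G$ is supersolvable. So $G'$ is nilpotent, and the nonvanishing elements lie in the proper subgroup $\zent{\fit G}$. Lemma~\ref{hall} gives $G=NH$, and by Theorem~\ref{frob} it suffices to show that $H$ is not central.

Suppose that it is. Replacing $G$ by its direct factor $N$, we are in the situation of Lemma~\ref{smallest}, whose notation we adopt. Let $Q$ be the normal Sylow $q$-subgroup for the largest prime $q\in\pi(G)$. Then $P$ acts on the $\mathbb F_q$-space $Q/\Phi(Q)$. For $x\in P\setminus\zent P$ we have $|Q:\cent Qx|=s_q=q$, so $\cent Qx$ contains $\Phi(Q)$. By coprimality, the fixed space of $x$ is the hyperplane $\cent Qx/\Phi(Q)$. By Maschke's theorem, $x$ acts on a complementary line, necessarily by a scalar other than $1$. Thus the kernel of the determinant $P\to\mathbb F_q^\times$ lies in $\zent P$. It follows that $P/\zent P$ is cyclic and $P$ is abelian, contrary to Lemma~\ref{smallest}(b).
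\end{proof}

\section{Theorem B}

We need one more standard fact on coprime action. If a noncyclic abelian $p$-group acts on a $p'$-group $M$, then $M$ is generated by the fixed-point subgroups of its nonidentity elements \cite[Theorem~6.2.4]{gor}.

\begin{proof}[Proof of Theorem~B]
Lemmas \ref{zeros} and \ref{hall} give a normal Hall $\pi$-subgroup $G_0$ with an abelian complement. The complement is central, since $|G:\zent G|$ is a $\pi$-number. So we may assume that $G=G_0$. If $|\pi|=1$, then (a) holds by Lemma~\ref{zeros}. Otherwise write $G=MP$ as in Lemma~\ref{smallest}. That lemma gives $\cs P=\{1,s_p\}$, $\zent P=\cent PM$, and $|M:\cent Mx|=s_{p'}$ for $x\in P\setminus\zent P$.

As $G'$ is nilpotent, $P'\le\oh pG=\zent P$. So $P/\zent P$ is abelian, and it is noncyclic because $P$ is nonabelian. Therefore $M$ is generated by the subgroups $\cent Mx$ with $x\in P\setminus\zent P$. For such an $x$, every prime dividing $|M|$ divides $|x^M|$. By Lemma~\ref{key}, the elements of prime-power order in $\cent Mx$ are nonvanishing, so they lie in $\zent{\fit G}$. Hence $M\le\zent{\fit G}$, and $M$ is abelian. It follows that $\cent MP=M\cap\zent G$. It also follows that the elements of $M$ have $p$-power class size, so they are nonvanishing.

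Finally, let $x\in P\setminus\zent P$. Since $P'\le\zent P$, the commutators $[x,u]$ with $u\in P$ form a subgroup of order $|x^P|=s_p$. Their $p$th powers $[x^p,u]$ form a proper subgroup of it. So the class of $x^p$ in $P$ has size less than $s_p$, and $x^p\in\zent P$. Thus $P/\zent P$ is elementary abelian.
\end{proof}

\section{Concluding remarks}

\begin{rem}
In case (b) of Theorem~B, Lemma~\ref{key} also gives $\cent Mx=\cent M{\cent Px}$ for $x\in P\setminus\zent P$. This is the extra condition under which a converse is obtained in \cite[Theorem~5.2]{BCLP}. Indeed, suppose that $G=MP$ satisfies it and is as in (b). The subgroup $\zent P$ is central, so the elements of $M\zent P$ are nonvanishing. Hence a vanishing element is conjugate to some $xy$ with $x\in P\setminus\zent P$ and $y\in\cent Mx$. Now $\cent Gx=\cent Mx\cent Px$ centralizes $y$. So the class size of $xy$ is $|x^M|\,|x^P|$, which does not depend on $x$.
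\end{rem}

\begin{rem}
Theorem~B and the prime-power case of Theorem~A have been proved here without the classification of finite simple groups. The same is true of the square-free case for solvable groups, since the classification is used only to exclude nonabelian chief factors in Proposition~\ref{super}. We do not know whether that use can be avoided.
\end{rem}

\end{document}
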